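\documentclass[11pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\be}{\beta}
\newcommand{\ve}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\bM}{\mathbf M}
\newcommand{\tg}{\tilde g}
\newcommand{\pl}{\underline p}
\newcommand{\pu}{\overline p}
\newcommand{\data}{\mathtt{data}}
\newcommand{\Lip}{\operatorname{Lip}_0}
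\newcommand{\dv}{\operatorname{div}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1:}\ }

\title[Very weak solutions with exponents measurable in time]{Higher integrability of very weak solutions for parabolic systems with variable exponents: the full range $p>1$ and no continuity in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove gradient integrability up to the boundary for \emph{very weak} solutions of the system $u_t-\dv\cA(x,t,\nabla u)=0$ with $p(x,t)$-growth and zero lateral values. The exponent satisfies $1<p^-\le p(x,t)\le p^+<\infty$, is log-H\"older continuous in $x$, and is \emph{only measurable in $t$}. The complement of the domain satisfies a capacity density condition. Earlier results on very weak solutions required $p^->\frac{2n}{n+2}$ and log-H\"older continuity in both variables.

We show that a very weak solution which is square integrable at one instant is a weak solution from then on, and that its gradient belongs to $L^{p(\cdot)+\ve}$ if $|u|^{2+2\ve/p(\cdot)}$ is integrable. No such condition is needed for higher integrability when $p^-\ge\frac{2n}{n+2}$, and an example shows that it is optimal below this value. The proofs use no intrinsic cylinders. They rest on the fact that the $L^2$-projection onto $\la$-Lipschitz functions is both a Lipschitz truncation and the gradient of a convex functional.
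\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our subject is the integrability of the spatial gradient of solutions to
\begin{equation}\label{main}
\left\{\begin{array}{ll}
u_t-\dv\cA(x,t,\nabla u)=0&\text{in }\Om_T:=\Om\times(0,T),\\
u=0&\text{on }\partial\Om\times(0,T).
\end{array}\right.
\end{equation}
Here $\Om\subset\RR^n$ is a bounded open set, $n\ge2$, the map $u$ takes values in $\RR^N$, and $\cA$ grows like $|\nabla u|^{p(x,t)-2}\nabla u$. Section \ref{s:prelim} lists the hypotheses.

A \emph{weak solution} has finite energy $\iint|\nabla u|^{p(x,t)}$. The system still has a distributional meaning if $|\nabla u|^{p(x,t)(1-\be)}$ is integrable for a small $\be>0$, and one then speaks of a \emph{very weak solution}. One would like to know whether such a solution has finite energy, and whether its gradient is integrable to a still higher power.

For a constant exponent $p>\frac{2n}{n+2}$, Kinnunen and Lewis \cite{KL1,KL2} answered both questions in the interior, following the elliptic results of \cite{IS,Lew2} on very weak solutions. The lateral and initial boundaries were treated in \cite{AB,ABK}. For variable exponents, B\"ogelein and Duzaar \cite{BD} proved higher integrability of weak solutions, and very weak solutions were studied in \cite{BL} for $p\ge2$ and in \cite{Li} for $\frac{2n}{n+2}<p\le2$. Adimurthi, Byun and Oh \cite{ABO} unified these two ranges and reached the lateral boundary under a measure density condition. Their theorem is the one improved here. More recently, H\"ast\"o and Ok \cite{HO} treated weak solutions with generalized Orlicz growth, and Kim and S\"arki\"o \cite{KS} treated very weak solutions of degenerate double phase systems.

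All these proofs use intrinsic space-time cylinders, and they share two restrictions. First, the growth must exceed $\frac{2n}{n+2}$. This barrier was crossed by B\"ogelein, Duzaar, Gianazza and Liao \cite{BDGL} for weak solutions and constant $p$. Their argument passes through local boundedness, so it needs a quasi-diagonal structure of $\cA$ and $u\in L^m_{\rm loc}$ with $n(p-2)+mp>0$. Second, a growth rate that varies must be continuous in time as well as in space. Continuity in time is known to be unnecessary for the existence theory \cite{BGS}, but we know of no higher integrability theorem for \eqref{main} without it.

We remove both restrictions, for general systems and for very weak solutions. For weak solutions, the integrability condition of \cite{BDGL} is replaced by $u\in L^m_{\rm loc}$ for \emph{some} $m>2$. In the setting of \cite{ABO} we also weaken measure density to capacity density, drop the assumption $u\in L^2(\Om_T)$, and lower the exponent in the reverse H\"older inequality. For quadratic growth, the $L^2$ assumption was removed by Kim and Kinnunen \cite{KK}.

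Our approach is to truncate each time slice separately. Let $P_\la w$ be the $\la$-Lipschitz function closest to $w$ in $L^2$. This projection is a classical object in problems with gradient constraints \cite{BS}. We prove that $P_\la w=w$ wherever a maximal function of $w$ is at most $\la$, so that $P_\la$ is a Lipschitz truncation in the sense of Acerbi and Fusco \cite{AF}. We have not found this property in the literature. Since $P_\la$ is the gradient of a convex functional $\Psi_\la$, testing \eqref{main} with $P_\la u$ turns the time derivative into $\frac{d}{dt}\Psi_\la(u)$, with no error term. Values of $p$ at different times are therefore never compared. What remains is essentially the elliptic argument of Lewis \cite{Lew2}, in which one integrates over the level $\la$.

The plan is as follows. Section \ref{s:prelim} fixes the setting, Section \ref{s:main} states the results, and Section \ref{s:lemmas} collects auxiliary facts. The truncation is constructed in Section \ref{s:trunc}. It is used in Section \ref{s:cacc} to prove Caccioppoli type inequalities and in Section \ref{s:rh} to prove a reverse H\"older type inequality. Section \ref{s:proof} completes the proofs and gives the example.

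\section{Preliminaries}\label{s:prelim}

\subsection{Structure of the variable exponent}
The function $p:\Om_T\to[p^-,p^+]$ is measurable, $1<p^-\le p^+<\infty$, and
\begin{equation}\label{log}
|p(x,t)-p(x',t)|\le\frac{L}{\log(1/|x-x'|)}\qquad\text{for }0<|x-x'|\le\tfrac12,\ 0<t<T.
\end{equation}

\subsection{Structure of the domain}
\begin{assumption}\label{thick}
The complement of $\Om$ is uniformly $p^-$-thick: there is $b_0>0$ such that, for all $y\notin\Om$ and $\ell>0$, the variational $p^-$-capacity satisfies
\[
\operatorname{cap}_{p^-}\big(\overline{B_\ell(y)}\setminus\Om,B_{2\ell}(y)\big)\ge b_0\operatorname{cap}_{p^-}\big(\overline{B_\ell(y)},B_{2\ell}(y)\big).
\]
\end{assumption}
This follows from the measure density condition $|B_\ell(y)\setminus\Om|\ge c|B_\ell|$ used in \cite{ABO}, and it always holds if $p^->n$.

\subsection{Structure of the operator}
The field $\cA:\Om_T\times\RR^{N\times n}\to\RR^{N\times n}$ is a Carath\'eodory map with
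\begin{equation}\label{struct}
\cA(z,\xi)\cdot\xi\ge\Lambda_0|\xi|^{p(z)}-h(z)^{p(z)},\qquad|\cA(z,\xi)|\le\Lambda_1(|\xi|+h(z))^{p(z)-1},
\end{equation}
where $\Lambda_0,\Lambda_1>0$, $h\ge1$ and $h^{p(\cdot)}\in L^1(\Om_T)$. The function $h$ allows for a source term $\dv(|F|^{p(z)-2}F)$. We write
\[
G:=\cA(z,\nabla u),\qquad g:=|\nabla u|+h .
\]
Then $|G|\le\Lambda_1g^{p-1}$ and $G\cdot\nabla u\ge c\,g^p-Ch^p$. Nothing else about $\cA$ will be used.

\subsection{Definition of very weak solution}
\begin{definition}
Let $0<\be<\min\{1/p^+,1-1/p^-\}$. A map $u\in L^1(0,T;W_0^{1,p^-(1-\be)}(\Om;\RR^N))$ is a very weak solution of \eqref{main} if
\[
\bM:=\iint_{\Om_T}(|u|+g)^{p(z)(1-\be)}\,dz<\infty
\]
and $\iint_{\Om_T}(u\cdot\phi_t-G\cdot\nabla\phi)\,dz=0$ for all $\phi\in C_c^\infty(\Om_T;\RR^N)$.
\end{definition}

Note that $G\in L^1(\Om_T)$. Let $\cT$ be the set of Lebesgue points of $t\mapsto u(t)\in L^1(\Om)$. If $u$ attains an initial datum $u_0\in L^1(\Om)$ in the sense of distributions, we add $0$ to $\cT$ and put $u(0)=u_0$. Let $\Lip(U)$ denote the Lipschitz functions on $\RR^n$ that vanish outside $U$. For $t,t'\in\cT$ and $\psi\in\Lip(\Om)^N$ we have
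\begin{equation}\label{slice}
\int_\Om(u(t')-u(t))\cdot\psi\,dx=-\int_t^{t'}\!\!\int_\Om G\cdot\nabla\psi\,dz .
\end{equation}
This is standard for $\psi\in C_c^\infty(\Om)^N$. In general, replace each component by $(\psi^\alpha-\delta)_+-(\psi^\alpha+\delta)_-$, mollify, and use dominated convergence.

\subsection{Notation}
\begin{enumerate}
\item We put $\data=(n,N,p^-,p^+,L,\Lambda_0,\Lambda_1,b_0)$ and $2_*=\frac{2n}{n+2}$. The constants $c,C$, and those implied by $\lesssim$, depend only on $\data$.
\item For $z_0=(x_0,t_0)$ let $Q_r=B_r(x_0)\times(t_0-r^2,t_0+r^2)$. Functions on $\Om$ or $\Om_T$, in particular all integrands, are extended by zero. We write $\fint$ for averages and usually omit the argument of $p$.
\item Given $Q_r$, we put $t_1=\min\{T,t_0+r^2\}$ and
\[
\chi(t)=\min\Big\{1,\frac{(t-t_0+3r^2)_+}{2r^2}\Big\},\qquad\zeta=\chi^2,\qquad\text{so that}\quad0\le\zeta'\le\chi/r^2 .
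\]
\item $\mathcal M$ is the Hardy--Littlewood maximal operator in the variable $x$.
\end{enumerate}

\section{Main theorems}\label{s:main}

The hypotheses of Section \ref{s:prelim} are in force in all three theorems.

\begin{theorem}\label{T1}
There is $\be_0=\be_0(\data)>0$ with the following property. Let $u$ be a very weak solution of \eqref{main} with $\be\le\be_0$, and suppose that $u(\tau)\in L^2(\Om)$ for some $\tau\in\cT$. Then
\[
u\in L^\infty(\tau,T;L^2(\Om))\qquad\text{and}\qquad|\nabla u|^{p(\cdot)}\in L^1(\Om\times(\tau,T)).
\]
Moreover $|u|^{p(\cdot)+\be_0}\in L^1(\Om_T)$, and there is $r_0=r_0(\data,\bM)>0$ such that
\begin{equation}\label{est1}
\iint_{Q_r}|\nabla u|^{p(z)+\ve}\,dz\lesssim\iint_{Q_{2r}}\bigg[\Big(h+\frac{|u|}r\Big)^{p(z)+\ve}+\Big(\frac{|u|}r\Big)^{2+\frac{2\ve}{p(z)}}\bigg]dz
\end{equation}
whenever $0\le\ve\le\be_0$, $0<r\le r_0$, $x_0\in\RR^n$ and $\tau+4r^2\le t_0\le T$.
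\end{theorem}

Almost every $\tau$ is allowed if $u\in L^2(\Om_T)$. By Sobolev's embedding, the same holds with no extra assumption if $p^-(1-\be)\ge2_*$. If $u$ has an initial datum in $L^2(\Om)$, one can take $\tau=0$.

\begin{theorem}\label{T2}
For every $\delta>0$ there is $\ve=\ve(\data,\delta)>0$ such that the following holds for $u$ and $\tau$ as in Theorem \ref{T1}, provided $h^{p(\cdot)+\delta}\in L^1(\Om_T)$.
\begin{enumerate}
\item[(a)] If $u(\tau)\in L^{2+\delta}(\Om)\cap W_0^{1,p^-(1-\be)}(\Om)$, then $|\nabla u|^{p(\cdot)+\ve}\in L^1(\Om\times(\tau,T))$.
\item[(b)] If $p^-\ge2_*$, then $|\nabla u|^{p(\cdot)+\ve}\in L^1(\Om\times(\tau',T))$ for every $\tau'\in(\tau,T)$.
\end{enumerate}
\end{theorem}

Part (b) includes the critical exponent. In the supercritical range, $u$ can also be removed from the right-hand side of the energy estimate.

\begin{theorem}\label{T3}
Let $p^->2_*$, and let $u$ be a very weak solution with $\be\le\be_0$ and $(n+2)p^+\be\le(n+2)p^--2n$. Let $r\le r_0$ and $4r^2\le t_0\le T$, and suppose that $x_0\in\partial\Om$ or $B_{2r}(x_0)\subset\Om$. Denote by $\pl$ and $\pu$ the infimum and supremum of $p$ on $Q_{2r}\cap\Om_T$, and put
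\[
\kappa=\max\Big\{\frac{\pu}2,\frac{2\pu}{(n+2)\pl-2n}\Big\}.
\]
Then $\kappa\be\le\frac12$ and
\begin{equation}\label{est3}
\fint_{Q_r}|\nabla u|^{p(z)}\,dz\lesssim\Big(1+\fint_{Q_{2r}}(|\nabla u|+h)^{p(z)(1-\be)}\,dz\Big)^{\frac1{1-\kappa\be}}+\fint_{Q_{2r}}h^{p(z)}\,dz .
\end{equation}
\end{theorem}

\begin{remark}
Suppose, as in \cite{ABO}, that $h$ is constant and $p$ is log-H\"older continuous in $(x,t)$. The bracket in \eqref{est3} is at most $Cr^{-n-3}$, so $\pl$ and $\pu$ may be replaced by $p_0=p(z_0)$, at the cost of a constant depending also on the modulus of $p$. The exponent then equals
\[
1+\frac{\be}{-\frac n{p_0}+\frac{(n+2)d}2-\be}\qquad\text{with}\quad d=\min\Big\{\frac2{p_0},1\Big\}.
\]
The main theorem of \cite{ABO} has this exponent with a strictly smaller $d$, which gives a weaker estimate.
\end{remark}

\begin{remark}
For balls compactly contained in $\Om$, the proofs of Theorems \ref{T1} and \ref{T3} use neither the boundary condition nor Assumption \ref{thick}. Their interior versions therefore hold for local solutions. In particular, for constant $p>1$ and bounded $h$, a local weak solution in $L^m_{\rm loc}$ with $m>2$ has $\nabla u\in L_{\rm loc}^{p+\ve}$ for $\ve=\min\{\be_0,p(m-2)/2\}$. Unlike \cite{BDGL}, we do not consider sources in non-divergence form.
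\end{remark}

The conditions on $u$ cannot be relaxed.

\begin{proposition}\label{P4}
Let $N=1$ and $\cA=|\xi|^{p-2}\xi$ with a constant $1<p\le2_*$. Let $\ve\ge0$ satisfy $m:=2+2\ve/p\le n(2-p)/p$. There exist $T>0$, a bounded open set $\Om$ satisfying the measure density condition with a constant $c(n)$, and a function $u$ which is a very weak solution for every $\be$, such that
\[
u\in L^\infty(0,T;L^{m'}(\Om))\ \text{ for all }m'<m,\qquad\nabla u\notin L^{p+\ve}(\Om\times(\tau,T))\ \text{ for all }\tau<T.
\]
\end{proposition}

Taking $\ve=0$ shows that $L^2$ cannot be replaced by a larger Lebesgue space in Theorem \ref{T1}. Taking $\ve>0$ small, which is possible for every $p<2_*$, shows that the power $2+2\ve/p$ in \eqref{est1} and the threshold $2_*$ in Theorem \ref{T2}(b) are optimal.

\section{Some useful lemmas}\label{s:lemmas}

Assumption \ref{thick} enters only through the following known fact.

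\begin{lemma}\label{poinc}
There is $s_0=s_0(n,p^-,b_0)\in(1,p^-)$ such that, for $v\in W_0^{1,s_0}(\Om)$, $y\notin\Om$, $\ell>0$ and $s_0\le q\le p^+$,
\[
\int_{B_\ell(y)}|v|^q\,dx\lesssim\ell^q\int_{B_\ell(y)}|\nabla v|^q\,dx .
\]
\end{lemma}

Indeed, by Lewis' theorem \cite[Theorem 1]{Lew1}, a uniformly $p^-$-thick closed set with $p^-\le n$ is uniformly $s_0$-thick for some $s_0\in(1,p^-)$. Maz'ya's capacitary Poincar\'e inequality \cite[\S10.1.2]{Maz} then gives the case $q=s_0$. If $p^->n$, use Morrey's inequality with $s_0\in(n,p^-)$. The case $q=s_0$ controls the mean of $v$, so larger $q$ follow from the usual Poincar\'e inequality.

We fix
\begin{equation}\label{sigma}
\si_1=\min\Big\{\frac{p^--s_0}2,\frac1{2n+3}\Big\},\qquad s_1=p^--\si_1>s_0,
\end{equation}
and assume from now on that $p^+\be\le\si_1$. In particular $p^-(1-\be)\ge s_1$.

The next lemma is a form of Simon's absorption lemma \cite{Sim}.

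\begin{lemma}\label{absorb}
There is $\theta_0=\theta_0(n,p^+)>0$ with the following property. If $\mu$ is a finite measure on $B_{2r}(x_0)$ and
\[
\mu(B_\rho(y))\le\theta_0\,\mu(B_{2\rho}(y))+(r/\rho)^{p^++1}E\qquad\text{whenever }B_{2\rho}(y)\subset B_{2r}(x_0),
\]
then $\mu(B_r(x_0))\lesssim E$.
\end{lemma}
\begin{proof}
Put $k=p^++1$, and let $S<\infty$ be the supremum of $(\rho/r)^k\mu(B_\rho(y))$ over these balls. Cover such a ball by $c_n$ balls $B_{\rho/4}(y_i)$ with $y_i\in B_\rho(y)$. Since $B_\rho(y_i)\subset B_{2r}(x_0)$, we have $\mu(B_{\rho/4}(y_i))\le(r/\rho)^k(2^k\theta_0S+4^kE)$. Hence $S\le c_n(2^k\theta_0S+4^kE)$, and we take $\theta_0=2^{-k-1}/c_n$.
\end{proof}

\begin{lemma}\label{GN}
Let $\varphi\in W^{1,1}(\RR^n)$ have compact support. Then $\|\varphi\|_2^{2_*}\lesssim\int|\nabla\varphi|^{2_*}$. If $\varphi$ vanishes outside a ball of radius $2$, $1\le q\le p^+$ and $0\le j\le2/n$, then
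\[
\int|\varphi|^{q+j}\,dx\lesssim\|\varphi\|_2^{\,j}\int|\nabla\varphi|^q\,dx .
\]
\end{lemma}
\begin{proof}
The first claim is Sobolev's inequality. For the second, H\"older's inequality bounds the left side by $\||\varphi|^q\|_{n/(n-1)}\||\varphi|^j\|_n$. The first factor is $\lesssim\|\nabla\varphi\|_q^q$ by the inequalities of Sobolev and Poincar\'e. The second is $\lesssim\|\varphi\|_2^j$ because $jn\le2$.
\end{proof}

\section{Method of Lipschitz truncation}\label{s:trunc}

Let $D\subset\RR^n$ be bounded and open, and put $d(x)=\operatorname{dist}(x,\RR^n\setminus D)$. Functions are scalar until stated otherwise.

\subsection{Construction of the test function}
For $\la>0$, the set $K_\la=\{v\in\Lip(D):|\nabla v|\le\la\}$ is convex and compact in the uniform norm. For $w\in L^1(D)$ define
\begin{equation}\label{Psi}
\Psi_\la(w)=\max_{v\in K_\la}\int_D\Big(wv-\frac{v^2}2\Big)dx,\qquad\|w\|_*=\max_{v\in K_1}\int_Dwv\,dx .
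\end{equation}
By strict concavity the first problem has a unique maximizer $P_\la w$, and
\begin{equation}\label{VI}
\int_D(w-P_\la w)(v-P_\la w)\,dx\le0\qquad\text{for all }v\in K_\la .
\end{equation}
Adding these inequalities for two functions $w_1,w_2$ gives
\begin{equation}\label{cont}
\|P_\la w_1-P_\la w_2\|_2^2\le2\la\|w_1-w_2\|_* .
\end{equation}
Also $0\le\Psi_\la(w)\uparrow\frac12\|w\|_2^2\in[0,\infty]$ as $\la\to\infty$, because $\bigcup_\la K_\la\supset C_c^\infty(D)$. For $w\in L^2(D)$ we put
\[
J_\la(w):=\tfrac12\|w-P_\la w\|_2^2=\tfrac12\|w\|_2^2-\Psi_\la(w).
\]
The choice $v=0$ in \eqref{VI} gives $\|w-P_\la w\|_2^2\le\int(w-P_\la w)w$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{Jbd}
J_\la(w)\le\frac12\int_{\{w\ne P_\la w\}}w^2\,dx .
\end{equation}

\subsection{The coincidence set}
We use a maximal function modelled on the grand maximal function of Fefferman and Stein \cite{FS}. It sees $w$ only through Lipschitz test functions, and this is what \eqref{slice} controls uniformly in time. For $x\in D$ and $\ell>0$, let $\cF(x,\ell)$ consist of all $\psi\in\Lip(D\cap B_\ell(x))$ with $|\nabla\psi|\le1$, subject to $\int\psi=0$ if $\ell<d(x)$. Put
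\[
\cS w(x)=\sup_{\ell>0}\ \sup_{\psi\in\cF(x,\ell)}\ell^{-n-2}\Big|\int_Dw\psi\Big| .
\]
Since $\cF(x,\ell)\subset\cF(x',\ell+|x-x'|)$, this is lower semicontinuous in $(x,w)\in D\times L^1(D)$.

\begin{lemma}\label{point}
Let $x\in D$ be a Lebesgue point of $w$ with $\cS w(x)<\infty$. Then, with $c_n$ depending only on $n$,
\begin{gather}
|w(x)|\le c_n\,d(x)\,\cS w(x),\qquad|w(x)|\le c_n\|w\|_*^{\frac1{n+2}}\,\cS w(x)^{\frac{n+1}{n+2}},\label{hardy}\\
\Big|\int_D(w-w(x))\psi\Big|\le c_n\ell^{n+2}\cS w(x)\qquad\text{if }\psi\in\Lip(D\cap B_\ell(x)),\ |\nabla\psi|\le1.\label{osc}
\end{gather}
\end{lemma}
\begin{proof}
Write $\cS=\cS w(x)$. Fix $0\le\phi\in C_c^\infty(B_1(0))$ with $\int\phi=1$. For $\ell\le d(x)$ let $\phi_\ell=\ell^{-n}\phi((\cdot-x)/\ell)$ and $m_\ell=\int w\phi_\ell$. A dimensional multiple of $\ell^{n+1}(\phi_\ell-\phi_{\ell/2})$ lies in $\cF(x,\ell)$, so $|m_\ell-m_{\ell/2}|\le c_n\ell\cS$. Summing over dyadic scales gives
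\[
|w(x)-m_\ell|\le c_n\ell\cS .
\]
For $\ell=d(x)$ no cancellation is required in $\cF(x,\ell)$, so $|m_\ell|\le c_nd(x)\cS$. This proves the first bound in \eqref{hardy}. Since $|m_\ell|\le c_n\ell^{-n-1}\|w\|_*$, we get
\[
|w(x)|\le c_n\big(\ell\cS+\ell^{-n-1}\|w\|_*\big)
\]
for $\ell\le d(x)$. By the first bound this also holds for $\ell>d(x)$. Optimizing in $\ell$ proves the second bound.

In \eqref{osc} we have $\int|\psi|\le c_n\ell^{n+1}$. If $\ell\ge d(x)$, the claim follows from the definition of $\cS$ and \eqref{hardy}. If $\ell<d(x)$, a dimensional multiple of $\psi-\phi_\ell\int\psi$ lies in $\cF(x,\ell)$, and
\[
\int(w-w(x))\psi=\int w\Big(\psi-\phi_\ell\int\psi\Big)+(m_\ell-w(x))\int\psi.\qedhere
\]
\end{proof}

The following proposition is the key to the paper.

\begin{proposition}\label{key}
There is $c_*=c_*(n)$ such that $P_\la w(x)=w(x)$ at every Lebesgue point $x\in D$ of $w$ with $c_*\cS w(x)\le\la$.
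\end{proposition}
\begin{proof}
Put $v=P_\la w$ and $a=w(x)$, and suppose that $v(x)\ne a$. Replacing $w$ by $-w$ if necessary, we may assume $v(x)>a$. The function $V(\ell)=\max_{\overline{B_\ell(x)}}(v-a)$ is continuous and bounded, and $V(0)>0$. So there is a largest $R>0$ with $V(R)=\la R/2$, and $V(\ell)\le\la\ell/2$ for $\ell\ge R$. Define
\[
b(y)=a+\la\max\Big\{\frac R4,\,|y-x|-\frac{3R}4\Big\},\qquad\psi=(v-b)_+ .
\]

\step{Admissibility of the competitor}The function $b$ is $\la$-Lipschitz and $b(y)\ge a+\la|y-x|/4$. If $c_*\ge4c_n$, then $|a|\le\la d(x)/4$ by \eqref{hardy}, so $b\ge0$ outside $D$. Thus $v-\psi=\min\{v,b\}\in K_\la$, and \eqref{VI} gives
\begin{equation}\label{cmp}
\int(v-a)\psi\le\int(w-a)\psi .
\end{equation}

\step{Upper bound}If $|y-x|\ge3R/2$, then $b(y)-a\ge\la|y-x|/2\ge v(y)-a$. Hence $\psi\in\Lip(D\cap B_{3R/2}(x))$, and $|\nabla\psi|\le2\la$. By \eqref{osc}, the right side of \eqref{cmp} is at most $C(n)\la R^{n+2}\cS w(x)$.

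\step{Lower bound}Where $\psi>0$ we have $v-a\ge\la R/4$. There is $y_0\in\overline{B_R(x)}$ with $v(y_0)-a=\la R/2$. Then $\psi(y_0)=\la R/4$, so $\psi\ge\la R/8$ on $B_{R/16}(y_0)$. The left side of \eqref{cmp} is therefore at least $c(n)\la^2R^{n+2}$.

\smallskip
It follows that $\la\le C(n)\cS w(x)/c(n)$, which is false if $c_*>C(n)/c(n)$.
\end{proof}

For $w=(w^\alpha)$ with values in $\RR^N$ we apply $P_\la$ to each component. We sum $\Psi_\la$ and $J_\la$ over the components, and put $\|w\|_*=\max_\alpha\|w^\alpha\|_*$ and $\cN=c_*\max_\alpha\cS w^\alpha$. If $w\in W^{1,1}(\RR^n)$ vanishes outside $D$, then
\begin{equation}\label{trunc}
\begin{gathered}
P_\la w=w\ \text{ and }\ \nabla P_\la w=\nabla w\quad\text{a.e. on }\{\cN\le\la\},\\
|\nabla P_\la w|\le\sqrt N\la,\qquad|P_\la w|\le\sqrt N\la\,d,\qquad|\nabla w|\le\sqrt N\,\cN\quad\text{a.e. in }D.
\end{gathered}
\end{equation}
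The last bound follows from the others by letting $\la$ range over the positive rationals.

\subsection{The time derivative}
The next lemma adapts the chain rule for convex functionals (compare \cite{Bre}) to $L^1$ data.

\begin{lemma}\label{chain}
Let $w:\cT\to L^1(D)^N$, and let $\langle\mathcal L(t),\psi\rangle=\int_D(F_0\cdot\psi+F_1\cdot\nabla\psi)\,dx$ with $F_0,F_1\in L^1(D\times(0,T))$. Suppose that
\[
\int_D(w(t')-w(t))\cdot\psi\,dx=\int_t^{t'}\langle\mathcal L(s),\psi\rangle\,ds
\]
for all $t,t'\in\cT$ and $\psi\in\Lip(D)^N$. Then, for $t<t'$ in $\cT$,
\[
\Psi_\la(w(t'))-\Psi_\la(w(t))=\int_t^{t'}\langle\mathcal L(s),P_\la w(s)\rangle\,ds .
\]
\end{lemma}
\begin{proof}
The map $w$ is continuous on $\cT$ with respect to $\|\cdot\|_*$. By \eqref{cont}, $P_\la w$ is continuous in $L^2$. Being bounded in $W^{1,\infty}$, it is also continuous in the uniform norm and weakly$^*$ continuous in $W^{1,\infty}$. For $s<s'$ in $\cT$, the definition \eqref{Psi} gives
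\[
\int(w(s')-w(s))\cdot P_\la w(s)\le\Psi_\la(w(s'))-\Psi_\la(w(s))\le\int(w(s')-w(s))\cdot P_\la w(s').
\]
Sum this over a partition of $[t,t']$ by points of $\cT$. The two outer sums equal $\int_t^{t'}\langle\mathcal L(s),P_\la w(s^\mp)\rangle\,ds$, where $s^-\le s<s^+$ are the partition points adjacent to $s$. As the mesh tends to zero, both converge to the asserted integral by dominated convergence.
\end{proof}

\subsection{Estimates for the maximal function}
Call a weight $\omega:(0,\infty)\to(0,\infty)$ \emph{admissible} if $s^{\si_1}\omega(s)$ is nondecreasing and $s^{-\si_1}\omega(s)$ is nonincreasing. The function $\Phi(s)=\Phi(z,s):=s^{p(z)}\omega(s)$ then satisfies
\begin{equation}\label{growth}
K^{s_1}\Phi(s)\le\Phi(Ks)\le K^{p^++1}\Phi(s)\qquad\text{for }K\ge1 .
\end{equation}
Part (a) below is related to the pointwise Hardy inequality \cite{Haj}. Part (b) adapts Diening's estimate for the maximal operator \cite{Die}, with $\|w\|_*$ taking the place of a bound on the modular.

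\begin{lemma}\label{modular}
Let $D=\Om\cap B_{2\rho}(y)$, and let $w\in W_0^{1,s_0}(\Om;\RR^N)$ vanish outside $B_{2\rho}(y)$.
\begin{enumerate}
\item[(a)] We have $\cN\lesssim(\mathcal M(|\nabla w|^{s_0}))^{1/s_0}$ in $D$.
\item[(b)] Suppose that $\rho\le\frac1{32}$, $\|w\|_*\le\rho^{-2}$ and $\tg\ge\max\{1,|\nabla w|\}$ in $D$. Put $H=\cN+\tg$. There is $C_0=C_0(\data)\ge2$ such that, for every time $t$, every admissible $\omega$ and every $\la\ge0$,
\[
\int_{D\cap\{H>\la\}}\Phi(x,t,H)\,dx\lesssim\int_{D\cap\{\tg>\la/C_0\}}\Phi(x,t,\tg)\,dx .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $0<\mu<\cN(x)$. There are $\alpha$, $\ell$ and $\psi\in\cF(x,\ell)$ with $\mu<c_*\ell^{-n-2}|\int w^\alpha\psi|$. We may assume $\ell\le4\rho$, since $\cF(x,\ell)\subset\cF(x,4\rho)$ for larger $\ell$. We claim that
\begin{equation}\label{mu}
\mu\le C_1\Big(\fint_{B_{3\ell}(x)}|\nabla w|^{s_0}\Big)^{1/s_0},\qquad C_1=C_1(\data)\ge1 .
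\end{equation}
If $\ell<d(x)$, then $\int\psi=0$, and this is Poincar\'e's inequality. Otherwise there is $y'\notin D$ with $B_\ell(x)\subset B_{2\ell}(y')\subset B_{3\ell}(x)$. If $y'\notin B_{2\rho}(y)$, then $w$ vanishes on half of $B_{2\ell}(y')$ and Poincar\'e's inequality applies again. In the remaining case $y'\notin\Om$, and we use Lemma \ref{poinc}. This proves \eqref{mu}, and hence (a).

We turn to (b) and suppress $t$. On $\{H>\la\}\cap\{\cN\le\tg\}$ we have $H\le2\tg$ and $\tg>\la/2$, so this set causes no difficulty. At any other point $x$ of $\{H>\la\}$ we have $H\le2\cN$ and $\cN>\max\{1,\la/2\}$. Take $\max\{1,\la/2\}<\mu<\cN(x)$, and $\ell$ as above. Then
\[
1<\mu\le c_*\ell^{-n-2}\rho^{-2}\le16c_*\ell^{-n-4},\qquad3\ell\le\tfrac38 .
\]
So \eqref{log} gives $\mu^{|p(x')-p(x)|}\lesssim1$ for $x'\in D\cap B_{3\ell}(x)$. Put $\mu'=\mu/(2C_1)$ and $E=D\cap B_{3\ell}(x)\cap\{|\nabla w|>\mu'\}$. By \eqref{mu},
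\[
|B_{3\ell}|\le\int_E(|\nabla w|/\mu')^{s_0}\,dx' .
\]
Let $\vartheta=s_0/s_1<1$. For $x'\in E$, \eqref{growth} gives
\[
\Phi(x',\tg)^\vartheta\ge(|\nabla w|/\mu')^{s_0}\,\Phi(x',\mu')^\vartheta\gtrsim(|\nabla w|/\mu')^{s_0}\,\Phi(x,\mu)^\vartheta .
\]
Integrate over $E$ and let $\mu\uparrow\cN(x)$. With $C_0=4C_1$ we obtain
\[
\Phi(x,H(x))^\vartheta\lesssim\mathcal M\big(\Phi(\cdot,\tg)^\vartheta\,\mathbf 1_{D\cap\{\tg>\la/C_0\}}\big)(x).
\]
The boundedness of $\mathcal M$ on $L^{1/\vartheta}(\RR^n)$ completes the proof.
\end{proof}

\section{Caccioppoli type inequalities}\label{s:cacc}

\subsection{Localization}
Let $u$ be a very weak solution. Fix $r_0>0$ such that
\begin{equation}\label{r0}
r_0\le\frac1{32},\qquad(2+3\Lambda_1)\bM\,r_0\le1,\qquad\frac L{\log(1/(4r_0))}\le\frac1{2np^+}.
\end{equation}
For $y\in\RR^n$ and $0<\rho\le\min\{r_0,\sqrt T\}$ put
\begin{gather*}
D=\Om\cap B_{2\rho}(y),\qquad\eta(x)=\min\{1,(2-|x-y|/\rho)_+\},\qquad w=\eta u,\\
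f=h+|u|/\rho,\qquad\tg=|\nabla u|+f,\qquad H=\cN+\tg .
\end{gather*}
Here $\cN(\cdot,t)$ is the maximal function of $w(t)$. Spatial integrals in this section are over $D$ unless indicated otherwise.

If $\psi\in K_1$, then $|\eta\psi|\le2\rho$ and $|\nabla(\eta\psi)|\le3$. Use $\eta\psi$ in each component of \eqref{slice} and average over $t'\in(0,T)$. This gives
\begin{equation}\label{star}
\|w(t)\|_*\le(2\rho/T+3\Lambda_1)\bM\le\rho^{-2}\qquad\text{for all }t\in\cT .
\end{equation}
Thus Lemma \ref{modular}(b) applies at almost every time. By \eqref{slice} and Lemma \ref{chain},
\begin{equation}\label{identity}
\Psi_\la(w(t'))-\Psi_\la(w(t))=-\int_t^{t'}\!\!\int G\cdot\nabla(\eta P_\la w)\,dz\qquad\text{for }t<t'\text{ in }\cT .
\end{equation}
From \eqref{struct} and \eqref{trunc} we have, almost everywhere,
\begin{equation}\label{pw}
\begin{gathered}
G\cdot\nabla(\eta w)\ge c\,\eta^2g^p-CH^{p-1}f,\qquad|G\cdot\nabla(\eta w)|\lesssim H^p,\\
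|G\cdot\nabla(\eta P_\la w)|\lesssim\la H^{p-1},\qquad\nabla(\eta P_\la w)=\nabla(\eta w)\ \text{ on }\{H\le\la\}.
\end{gathered}
\end{equation}

Let $\omega$ be admissible and $0<\si\le\si_1$. Distinguishing the cases $f\le\si H$ and $\si H<f\le H$, we see from \eqref{growth} that $H^{p-1}f\,\omega(H)\le\si\Phi(H)+\si^{-p^+-1}\Phi(f)$. Since $\Phi(\tg)\lesssim\Phi(g)+\Phi(f)$, Lemma \ref{modular}(b) with $\la=0$ gives, for almost every $t$,
\begin{equation}\label{small}
\int\big[H^{p-1}f\,\omega(H)+\si\Phi(H)\big]dx\lesssim\si\int\Phi(g)\,dx+\si^{-p^+-1}\int\Phi(f)\,dx .
\end{equation}

\begin{lemma}\label{uint}
We have $|u|^{p(\cdot)+\si_1}\in L^1(\Om_T)$.
\end{lemma}
\begin{proof}
Since $p-\si_1\le p(1-\be)$, Lemma \ref{modular}(b) with $\omega(s)=s^{-\si_1}$ shows that $H^{p-\si_1}$ is integrable on $D\times(0,T)$. By \eqref{hardy} and \eqref{star}, we have $|u|\lesssim\rho^{-\frac2{n+2}}H^{\frac{n+1}{n+2}}$ in $\Om\cap B_\rho(y)$. By \eqref{sigma}, $\frac{n+1}{n+2}(p+\si_1)\le p-\si_1$. Now cover $\Om$ by finitely many balls $B_\rho(y)$.
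\end{proof}

\subsection{Reaching the natural exponent}

\begin{lemma}\label{below}
There is $\si_2=\si_2(\data)\in(0,\si_1]$ with the following property. If $p^+\be\le\si_2$, $\tau\in\cT$ and $u(\tau)\in L^2(\Om)$, then
\[
\int_\tau^{t'}\!\!\int_{B_r(x_0)}g^p\,dz\lesssim\int_{B_{2r}(x_0)}|u(\tau)|^2\,dx+\int_\tau^{t'}\!\!\int_{B_{2r}(x_0)}\Big(h+\frac{|u|}r\Big)^p\,dz<\infty
\]
for all $x_0\in\RR^n$, $r\le\min\{r_0,\sqrt T\}$ and $t'\in(\tau,T]$.
\end{lemma}
\begin{proof}
By monotone convergence we may assume $t'\in\cT$. Let $B_{2\rho}(y)\subset B_{2r}(x_0)$, and take double integrals over $D\times(\tau,t')$. Since $0\le\Psi_\la(w)\le\frac12\|w\|_2^2$, \eqref{identity} and \eqref{pw} give
\begin{equation}\label{good}
\iint_{\{H\le\la\}}\eta^2g^p\lesssim\|w(\tau)\|_2^2+\iint_{\{H\le\la\}}H^{p-1}f+\la\iint_{\{H>\la\}}H^{p-1}.
\end{equation}
Let $p^+\be\le\si\le\si_1$ and $k\ge1$, and take $\omega(s)=\min\{1,(k/s)^\si\}$. The probability measure $d\nu=\si k^\si\la^{-1-\si}d\la$ on $(k,\infty)$ satisfies
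\[
\nu(\{\la\ge H\})=\omega(H),\qquad\int_{\{\la<H\}}\la\,d\nu\le2\si H\omega(H).
\]
Integrating \eqref{good} against $\nu$ therefore gives
\[
\iint\eta^2g^p\omega(H)\lesssim\|w(\tau)\|_2^2+\iint\big[H^{p-1}f\,\omega(H)+\si\Phi(H)\big].
\]
If $g\ge\si H$, then $\omega(g)\le\si^{-\si}\omega(H)\le2\omega(H)$. If $g<\si H$, then $\Phi(g)\le\si\Phi(H)$ by \eqref{growth}. Hence $\Phi(g)\le2g^p\omega(H)+\si\Phi(H)$.

Define $\mu(E)=\int_\tau^{t'}\!\int_E\Phi(g)\,dz$. This measure is finite, because $\Phi(g)\le k^\si g^{p(1-\be)}$. Using \eqref{small} and $\Phi(f)\le f^p$, we arrive at
\[
\mu(B_\rho(y))\le C\si\mu(B_{2\rho}(y))+C\int_{B_{2r}}|u(\tau)|^2+C\Big(\frac r{\si\rho}\Big)^{p^++1}\int_\tau^{t'}\!\!\int_{B_{2r}}\Big(h+\frac{|u|}r\Big)^p,
\]
with $C$ independent of $\si$ and $k$. Choose $\si=\si_2$ with $C\si_2\le\theta_0$, apply Lemma \ref{absorb}, and let $k\to\infty$. The right side is finite by Lemma \ref{uint}.
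\end{proof}

In the rest of this section we assume the hypotheses of Lemma \ref{below}. By a finite covering, $g^p\in L^1(\Om\times(\tau,T))$.

\subsection{The energy identity}

\begin{lemma}\label{energy}
On $\cT\cap[\tau,T)$, the functions $\|w(t)\|_2^2$ and $J_\la(w(t))$ agree with absolutely continuous functions on $[\tau,T]$. For almost every $t$,
\begin{gather}
\frac d{dt}\frac12\|w\|_2^2=-\int G\cdot\nabla(\eta w)\,dx,\label{en}\\
\frac d{dt}J_\la(w)+c\int_{B_\rho(y)\cap\{H>\la\}}\tg^{\,p}\,dx\le C\int_{\{H>\la\}}H^{p-1}(f+\la)\,dx.\label{bad}
\end{gather}
\end{lemma}
\begin{proof}
By Lemma \ref{uint} and Lemma \ref{modular}(b) with $\omega\equiv1$, we have $H^p\in L^1(D\times(\tau,T))$. By \eqref{pw}, the integrand in \eqref{identity} is bounded by $CH^p$ and tends to $G\cdot\nabla(\eta w)$ almost everywhere as $\la\to\infty$. Letting $\la\to\infty$ in \eqref{identity} with $t=\tau$ shows that $w(t')\in L^2$ and proves \eqref{en}. Subtracting \eqref{identity} gives
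\[
\frac d{dt}J_\la(w)=-\int G\cdot\nabla\big(\eta(w-P_\la w)\big)dx .
\]
The integrand vanishes on $\{H\le\la\}$. On the complement we use \eqref{pw} and $\tg^{\,p}\lesssim g^p+H^{p-1}f$.
\end{proof}

\subsection{Beyond the natural exponent}

\begin{lemma}\label{above}
There is $\si_3=\si_3(\data)\in(0,\si_1]$ such that \eqref{est1} holds for $0<\ve\le\si_3$, $r\le r_0$, $x_0\in\RR^n$ and $\tau+4r^2\le t_0\le T$.
\end{lemma}
\begin{proof}
Let $0<\ve\le\si\le\si_1$, $k\ge1$ and $\omega(s)=\min\{s,k\}^\ve$. Let $B_{2\rho}(y)\subset B_{2r}(x_0)$, and take double integrals over $D\times(t_0-4r^2,t_1)$. Multiply \eqref{bad} by $\zeta$, integrate by parts in time, and drop the nonnegative term at $t_1$. By \eqref{Jbd} and \eqref{trunc},
\[
\iint_{\{H>\la\}}\zeta\,\mathbf 1_{B_\rho(y)}g^p\lesssim\iint_{\{H>\la\}}\Big[\zeta H^{p-1}(f+\la)+\chi\frac{|u|^2}{r^2}\Big].
\]
Integrate this against $\ve\la^{\ve-1}d\la$ over $(0,k)$. Since $\omega(g)\le\omega(H)$ and $\ve\le\si$, we get
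\[
\iint\zeta\,\mathbf 1_{B_\rho(y)}\Phi(g)\lesssim\iint\zeta\big[H^{p-1}f\,\omega(H)+\si\Phi(H)\big]+\iint\chi\frac{|u|^2}{r^2}\,\omega(H).
\]
Where $|u/r|^2\le\si\chi H^p$, the last integrand is at most $\si\zeta\Phi(H)$. At the other points with $\chi>0$ we have $\omega(H)\le H^\ve\le(|u/r|^2/(\si\chi))^{\ve/p}$, so the integrand is at most $\si^{-1}|u/r|^{2+2\ve/p}$.

The measure $\mu(E)=\int_{t_0-4r^2}^{t_1}\int_E\zeta\Phi(g)\,dz$ is finite, because $\Phi(g)\le k^\ve g^p$. Let $I$ be the integral on the right side of \eqref{est1}. By \eqref{small} and $\Phi(f)\le f^{p+\ve}$,
\[
\mu(B_\rho(y))\le C\si\mu(B_{2\rho}(y))+C\Big(\frac r{\si\rho}\Big)^{p^++1}I .
\]
Choose $\si=\si_3$ with $C\si_3\le\theta_0$, apply Lemma \ref{absorb}, and let $k\to\infty$.
\end{proof}

We can now fix
\begin{equation}\label{beta0}
\be_0=\min\Big\{\frac{\si_2}{p^+},\ \si_3,\ \frac1{2n(p^+)^2}\Big\}.
\end{equation}

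\section{Reverse H\"older type inequality}\label{s:rh}

Assume the hypotheses of Theorem \ref{T3}, and put
\[
A=1+\fint_{Q_{2r}}g^{p(1-\be)}\,dz,\qquad\varpi=\frac L{\log(1/(4r))},\qquad e=\frac{\varpi+\pu\be}2,\qquad\Delta=(n+2)\pl-2n .
\]
By \eqref{r0} and \eqref{beta0} we have $2e\le1/(np^+)$. Also $A\lesssim r^{-n-3}$, so that
\begin{equation}\label{Aom}
A^\varpi\lesssim1 .
\end{equation}

\begin{lemma}\label{rh}
For every $\la\ge1$,
\[
\fint_{Q_r}|\nabla u|^p\,dz\lesssim\la^{2e}A+A^{\frac1{1-e}}+\la^{-\frac{\Delta-(n+2)\pl\be}n}A^{\frac{n+2}n}+\fint_{Q_{2r}}h^p\,dz .
\]
\end{lemma}
\begin{proof}
Since $p^-(1-\be)\ge2_*$, we can choose $\tau\in\cT\cap(t_0-4r^2,t_0-3r^2)$ with $u(\tau)\in L^2(\Om)$. Take $D$ and $\eta$ as in Section \ref{s:cacc}, with $y=x_0$ and $\rho=r$. Put $m(t)=0$ if $x_0\in\partial\Om$, and $m(t)=\int\eta u(t)/\int\eta$ if $B_{2r}(x_0)\subset\Om$. In this proof we take
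\[
w=\eta(u-m),\qquad\varphi=w-P_\la w,\qquad J=J_\la(w),\qquad E=\{\cN>\la\},
\]
where $\cN$ belongs to this new $w$. By \eqref{slice}, $m$ is absolutely continuous. Expanding $\|w\|_2^2$ and using \eqref{en} and \eqref{slice}, we find
\[
\frac d{dt}\frac12\|w\|_2^2=-\int G\cdot\nabla(\eta w)-m'\cdot\int\eta w .
\]
Together with Lemma \ref{chain}, this shows that $J$ is absolutely continuous and
\begin{equation}\label{Jp}
J'=-\int G\cdot\nabla(\eta\varphi)\,dx-m'\cdot\int\eta\varphi\,dx .
\end{equation}
From here on we use \eqref{log} only through the bound $\operatorname{osc}_Dp(\cdot,t)\le\varpi$. The remaining tools are invariant under $u\mapsto u(x_0+rx,t_0+r^2t)/r$, so we compute with $r=1$.

At a fixed time, let $p_1$ and $p_2$ be the infimum and supremum of $p(\cdot,t)$ on $D$. Put $q=p_1(1-\be)$ and $a=\int_Dg^{p(1-\be)}dx$. Then $q\ge\max\{s_1,2_*\}$ and $\int_D|\nabla u|^q\le a$. Lemma \ref{poinc} or Poincar\'e's inequality gives $\int|\nabla w|^q\lesssim a$. By Lemma \ref{modular}(a) and \eqref{trunc},
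\begin{equation}\label{Nq}
\int_D\cN^q\,dx\lesssim a,\qquad|\nabla\varphi|\lesssim\cN\,\mathbf 1_E .
\end{equation}
On $E$ we have $\nabla(\eta\varphi)=\eta^2\nabla u-\eta\nabla P_\la w+(w+\varphi)\otimes\nabla\eta$ and $w=\varphi+P_\la w$. Hence $|\nabla(\eta\varphi)-\eta^2\nabla u|\lesssim\la+|\varphi|$ there. Since $|m'|\lesssim\|G\|_{L^1(D)}$, \eqref{Jp} gives
\[
J'+c\int_E\eta^2g^p\lesssim\int_Dh^p+I_1+I_2,\qquad I_1=\la\int_Eg^{p-1},\quad I_2=\int_D|G||\varphi|+\|G\|_{L^1(D)}\|\varphi\|_1 .
\]

\step{Estimate for $I_1$}We have $\la g^{p-1}\le\la^p+\la^{p\be}g^{p(1-\be)}$ and $p_2-q\le2e$. By \eqref{Nq}, $|E|\lesssim\la^{-q}a$. Hence $I_1\lesssim\la^{2e}a$.

\step{Estimate for $I_2$}Let $\gamma=p_2(1-\be)/(p_2-1)$. Then $(p-1)\gamma\le p(1-\be)$, so $\|G\|_{L^\gamma(D)}\lesssim a^{1/\gamma}$. The conjugate exponent is $\gamma'=p_2(1-\be)/(1-p_2\be)\le2p^+$, and
\[
0\le1-\frac q{\gamma'}=\frac{p_2-p_1}{p_2}+p_1\be\le2e .
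\]
Thus $0\le\gamma'-q\le2/n$. Lemma \ref{GN} and \eqref{Nq} give $\|\varphi\|_{\gamma'}\lesssim a^{1/\gamma'}\|\varphi\|_2^{1-q/\gamma'}$. By H\"older's inequality, $I_2\lesssim a(1+J)^e$.

\step{Estimate for the time cut-off}Let $S=1+\sup_{\tau<t<t_1}\zeta J<\infty$. Since $n\ge2$, Lemma \ref{GN} and \eqref{Nq} give
\[
\zeta'J\le\chi J\le(\zeta J)^{\frac2{n+2}}J^{\frac n{n+2}}\lesssim S^{\frac2{n+2}}\int_E\cN^{2_*}\lesssim S^{\frac2{n+2}}\la^{2_*-\pl(1-\be)}a .
\]

Multiply the differential inequality by $\zeta$, integrate from $\tau$ to $t$, and take the supremum over $t<t_1$. Since $\int_\tau^{t_1}a\,dt\lesssim A$ and $\zeta(1+J)^e\le S^e$, we obtain
\[
S+\iint_{Q_1\cap E}g^p\lesssim\iint_{Q_2}h^p+\la^{2e}A+S^eA+S^{\frac2{n+2}}\la^{2_*-\pl(1-\be)}A .
\]
Young's inequality absorbs $S$ and produces the terms in the statement. On $Q_1\setminus E$ we have $|\nabla u|=|\nabla w|\lesssim\la$, so $|\nabla u|^p\lesssim\la^{\pu\be}g^{p(1-\be)}$. This set therefore contributes at most $C\la^{2e}A$.
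\end{proof}

\section{Proof of the main theorems}\label{s:proof}

\subsection{Proof of Theorem \ref{T1}}
The integrability statements follow from Lemmas \ref{uint}, \ref{below} and \ref{energy} by a finite covering of $\Om$. For $\ve>0$, estimate \eqref{est1} is Lemma \ref{above}. For $\ve=0$, apply Lemma \ref{below} with $t'=t_1$ and average over the initial times in $\cT\cap(t_0-4r^2,t_0-r^2)$.\qed

\subsection{Proof of Theorem \ref{T2}}
We may assume $\delta\le\si_1$. Fix $\rho=\min\{r_0,\sqrt T\}$. Cover $\Om$ by finitely many balls $B_\rho(y_i)$ whose doubles have overlap at most $c(n)$. Let $D_i,w_i,\cN_i,H_i$ be the corresponding objects of Section \ref{s:cacc}. The functions $f$ and $\tg$ do not depend on $i$, and $F:=\iint_{\Om_T}f^{p+\delta}<\infty$ by Lemma \ref{uint}. Put
\[
Y(\la,t)=\int_t^T\!\!\int_{\Om\cap\{\tg>\la\}}\tg^{\,p}\,dz,\qquad\mathcal J(\la,t)=\sum_iJ_{C_0\la}(w_i(t)).
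\]

Let $\si=\delta/(2p^+)$. If $H>\la$, then
\[
H^{p-1}(f+\la)\le2\la^\si H^{p-\si}+\la^{-\delta}f^{p+\delta}.
\]
This is clear when $f\le\la^\si H^{1-\si}$. Otherwise $1<H/\la<(f/\la)^{1/(1-\si)}$, and we use $(p-1)\si/(1-\si)\le\delta$.

Apply \eqref{bad} at the level $C_0\la$, integrate over $(t,T)$, and sum over $i$. Lemma \ref{modular}(b) with $\omega(s)=s^{-\si}$ gives, for $\la\ge1$ and $t\in\cT\cap[\tau,T)$,
\[
Y(C_0\la,t)\le C_2\int_t^T\!\!\int_{\{\tg>\la\}}\tg^{\,p}\Big(\frac\la\tg\Big)^\si dz+CF\la^{-\delta}+C\mathcal J(\la,t).
\]
For $K\ge C_0$, the double integral is at most $(1+K^{-\si})Y(\la,t)-Y(K\la,t)$, while $Y(K\la,t)\le Y(C_0\la,t)$. Choose $K$ with $C_2K^{-\si}\le\frac12$ and put $\theta=(C_2+\frac12)/(C_2+1)<1$. Filling the hole, we obtain
\begin{equation}\label{rec}
Y(K\la,t)\le\theta\,Y(\la,t)+CF\la^{-\delta}+C\mathcal J(\la,t).
\end{equation}
Fix $\theta_1$ with $\max\{\theta,K^{-\delta/(2+\delta)}\}<\theta_1<1$, and then $\ve>0$ with $K^\ve\theta_1<1$. These numbers depend only on $\data$ and $\delta$. If
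\begin{equation}\label{decay}
\sup_{j\ge0}\theta_1^{-j}\,Y(K^j\la_0,t)<\infty\qquad\text{for some }\la_0\ge1,
\end{equation}
then summing over the sets $\{K^j\la_0<\tg\le K^{j+1}\la_0\}$ shows that $\tg^{\,p+\ve}\in L^1(\Om\times(t,T))$. It remains to verify \eqref{decay}.

\step{Case (a)}By Lemma \ref{modular}(a), $\cN_i(\cdot,\tau)\in L^1(D_i)$. Hence \eqref{Jbd}, Proposition \ref{key} and H\"older's inequality give
\[
J_{C_0\la}(w_i(\tau))\le\|u(\tau)\|_{2+\delta}^2\,\big|\{\cN_i(\cdot,\tau)>\la\}\big|^{\frac\delta{2+\delta}}\le C_u\la^{-\frac\delta{2+\delta}},
\]
with $C_u$ independent of $\la$. Iterating \eqref{rec} gives \eqref{decay} with $t=\tau$ and $\la_0=1$.

\step{Case (b)}Since $p\ge2_*$ and $H_i\ge1$, Lemma \ref{GN}, \eqref{trunc} and Lemma \ref{modular}(b) give, for almost every $t>\tau$,
\begin{equation}\label{crit}
\mathcal J(\la,t)\lesssim\sum_i\Big(\int_{\{H_i>C_0\la\}}H_i^p\,dx\Big)^{1+\frac2n}\lesssim\Big(\int_{\Om\cap\{\tg(\cdot,t)>\la\}}\tg^{\,p}\,dx\Big)^{1+\frac2n}.
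\end{equation}
Put $\tau_j=\tau'-(\tau'-\tau)\theta_1^{2j/(n+2)}$ and $Y_j=Y(K^j\la_0,\tau_j)$. Choose $t\in\cT\cap(\tau_j,\tau_{j+1})$ at which \eqref{crit} holds with $\la=K^j\la_0$ and the last integral is at most $2Y_j/(\tau_{j+1}-\tau_j)$. Then \eqref{rec} gives
\[
Y_{j+1}\le\theta Y_j+CF\la_0^{-\delta}\theta_1^j+C'\theta_1^{-2j/n}Y_j^{1+2/n},
\]
where $C'$ depends on $\data$, $\delta$ and $\tau'-\tau$. Choose $\mu>0$ with $C'\mu^{2/n}\le(\theta_1-\theta)/2$. Then choose $\la_0$ so large that $Y_0\le\mu$ and $CF\la_0^{-\delta}\le\mu(\theta_1-\theta)/2$. By induction $Y_j\le\mu\theta_1^j$ for all $j$. Since $\tau_j<\tau'$, this gives \eqref{decay} with $t=\tau'$.\qed

\subsection{Proof of Theorem \ref{T3}}
The hypothesis on $\be$ gives $2\pu\be\le2\Delta/(n+2)\le\Delta/2$. As also $\pu\be\le1$, we have $\kappa\be\le\frac12$. In Lemma \ref{rh} take $\la=A^{2/(\Delta-2\pu\be)}$. Then $\la^\varpi\lesssim1$ by \eqref{Aom}, and
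\[
\la^{\pu\be}A=A^{\frac\Delta{\Delta-2\pu\be}}\le A^{\frac1{1-\kappa\be}}.
\]
The third term in Lemma \ref{rh} is the power of $A$ with exponent
\[
\frac{n+2}n-\frac{2(\Delta-(n+2)\pl\be)}{n(\Delta-2\pu\be)}=\frac{n\Delta-2(n+2)(\pu-\pl)\be}{n(\Delta-2\pu\be)}\le\frac1{1-\kappa\be}.
\]
Finally $\frac1{1-e}\le\frac1{1-\pu\be/2}+C\varpi$, so the second term is also $\lesssim A^{1/(1-\kappa\be)}$ by \eqref{Aom}.\qed

\subsection{Proof of Proposition \ref{P4}}
Let $U$ be the weak solution of $U_t=\dv(|\nabla U|^{p-2}\nabla U)$ in $B_1(0)\times(0,\infty)$ with zero lateral values and a nonzero initial datum in $C_c^\infty(B_1(0))$. It is bounded by the comparison principle and continuous in time with values in $L^2$. Choose $T$ so small that $U(t)\ne0$ for $0\le t\le T$. Then $\int_\tau^T\!\int|\nabla U|^{p+\ve}>0$ for each $\tau<T$.

Put $k_j=2^j$ and $\rho_j=k_j^{-(2-p)/p}$. The function $k_jU((x-y)/\rho_j,t)$ solves the same equation in $B_{\rho_j}(y)$, and its gradient is $k_j^{2/p}(\nabla U)((x-y)/\rho_j,t)$. By hypothesis $k_j^m\rho_j^n\le1$, so there are integers $N_j\ge1$ with
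\[
k_j^{-m}\le N_j\rho_j^n\le2k_j^{-m}.
\]
We can place $N_j$ balls of radius $\rho_j$, with disjoint doubles, in a cube of side $C(n)k_j^{-m/n}$. These sides are summable, so the cubes can be arranged disjointly in a bounded region. Let $\Om$ be the union of all the balls, and let $u$ equal the corresponding rescaled copy of $U$ on each of them.

To check the measure density condition, let $y\notin\Om$ and $\ell>0$. If $B_{\ell/2}(y)$ meets one of the balls $B$ of radius at least $\ell/8$, then $(2B\setminus B)\cap B_\ell(y)$ contains a ball of radius $\ell/16$, and this ball misses $\Om$. Otherwise each $B$ meeting $B_{\ell/2}(y)$ has $2B\subset B_\ell(y)$. Since $|2B\setminus B|\ge|B|$, it follows that $|B_\ell(y)\setminus\Om|\ge\frac12|B_{\ell/2}|$.

With constants depending on $U$, we have for $m'<m$ and $q<p$
\[
\sup_t\int_\Om|u|^{m'}dx\le C_U\sum_jk_j^{m'-m}<\infty,\qquad\iint_{\Om_T}|\nabla u|^q\,dz\le C_U\sum_jk_j^{2q/p-m}<\infty .
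\]
Thus $u\in L^q(0,T;W_0^{1,q}(\Om))$ for $1<q<p$. A test function meets only finitely many of the balls, so $u$ is a very weak solution. On the other hand, $2(p+\ve)/p=m$ gives
\[
\int_\tau^T\!\!\int_\Om|\nabla u|^{p+\ve}\,dz=\sum_jN_j\rho_j^nk_j^m\int_\tau^T\!\!\int_{B_1}|\nabla U|^{p+\ve}\,dz=\infty .
\]
This completes the proof.\qed

\end{document}
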